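\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sco}{\mathfrak{s}}
\newcommand{\Tl}{\underline{T}}
\newcommand{\Tu}{\overline{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmin}{arg\,min}

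\title{\Large A short proof of the statistical guarantees for\\ denoising reflected diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Denoising reflected diffusion models generate samples on a bounded domain by reversing a reflected diffusion with the help of a learned score. Holk, Strauch and Trottner proved that, for a class of data densities of Sobolev smoothness $s>d/2$, sparse ReLU networks trained by denoising score matching attain the total variation rate $n^{-s/(2s+d)}$ up to logarithmic factors. We give a short proof of their theorem under the same assumptions, with slightly smaller networks and a slightly smaller logarithmic factor. The main observation is that the score is a holomorphic function of time with values in the Banach algebra $H^s$. It is therefore close to a piecewise polynomial, which a network can obtain from a few monomials by one linear map and one clipping operation.
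\end{abstract}

\section{Introduction}\label{sec:intro}

Denoising diffusion models \cite{song21} turn data into noise by means of a Markov process and produce new samples by running this process backwards. The backward dynamics depend on the data distribution through the score, that is, the log-gradient of the forward marginal density, and the score is learned from a sample by a neural network. When the data are confined to a bounded domain $D\subset\R^d$, it is natural to let both processes reflect at $\partial D$, as proposed in \cite{lou23,fishman23}. The price for the theory is that the transition densities are no longer Gaussian and in general have no closed form.

\paragraph{Related work}
Near-minimax rates for unconstrained diffusion models go back to Oko, Akiyama and Suzuki \cite{oko23}. The reflected case was settled by Holk, Strauch and Trottner \cite{hst} under the following assumption on the data density $p_0$, which we adopt throughout.
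\begin{enumerate}[label=($\mathcal H$0),ref=($\mathcal H$0)]
\item\label{H0} $p_0=\tilde p_0+\alpha$, where $\alpha>0$, $0\le\tilde p_0\in H^s_c(D)$ and $s\in\N\cap(d/2,\infty)$.
\end{enumerate}
They obtain the total variation rate $n^{-s/(2s+d)}(\log n)^3(\log\log n)^{1/2}$, and we know of no other proof of this result. Most of their work goes into approximating the score $\nabla p_t/p_t$. They truncate the eigenfunction expansion of the forward density $p_t$, approximate numerator and denominator at fixed times by the Besov space networks of Suzuki \cite{suzuki19}, and emulate Chebyshev interpolation between those times. Further networks then form a partition of unity, compute a reciprocal and enforce a growth bound. Their later paper \cite{hst26} treats low-dimensional data in a cube, where the method of images is available.

For Gaussian noise, two works share our aim of approximating the score directly. St\'ephanovitch, Aamari and Levrard \cite{sal25} shorten the analysis of Ornstein--Uhlenbeck models by first proving that the score is regular. Gao and Jiao \cite{gj26} prove pointwise analyticity of the denoiser in space and noise level and use local Taylor polynomials; to exploit higher smoothness of the data, they add a second construction for small noise. Both analyses rest on the explicit Gaussian kernel.

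\paragraph{Our contribution}
We reprove the main theorem of \cite{hst} in full. The simplifications are as follows.
\begin{itemize}
\item We divide by $p_t$ in the Banach algebra $H^s(D)$, before any approximation is made. A Neumann series shows that the score itself has a power series in time with geometrically decaying $H^s$ coefficients (Lemma~\ref{lem:series}). Hence one piecewise polynomial approximates it at all noise levels. Spectral truncation, interpolation and the reciprocal network disappear.
\item A single clipping operation localises each polynomial to its cell and enforces the growth bound. The only result on network approximation that we import is the multiplication of two numbers.
\item The remaining estimates need no heat kernel bounds, eigenvalue asymptotics or time reversal theorem. One change of measure covers both the initialisation and the score error, and one triangle inequality gives both the variance bound and the Lipschitz continuity of the loss.
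\end{itemize}
Several ingredients are borrowed. The division into approximation, estimation and sampling errors is that of \cite{oko23,hst}, and the change of measure is in the spirit of \cite{follmer85,chen23}. The entropy identity in Lemma~\ref{lem:loss} and the variance bound in Proposition~\ref{prop:oracle} appear in \cite{hst}, where the latter repairs a gap in \cite{oko23} found in \cite{yakovlev25}. We prove both again. Polynomials of high degree on a geometric time mesh are classical for linear parabolic equations \cite{ss00}. Sharing monomials between cells and cutting off outside a cell are devices of Petersen and Voigtlaender \cite{pv18}.

\paragraph{Organisation of the paper}
Section~\ref{sec:background} describes the model and lists the standard facts that we use. Section~\ref{sec:main} states the theorem, bounds the sampling, estimation and approximation errors in this order, and combines the bounds. Section~\ref{sec:discussion} comments on the scope of the argument.

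\paragraph{Notation}
We write $|D|$ for the volume of $D$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_D$ for the supremum norm over $D$. The Sobolev space $H^k=H^k(D)$ may consist of complex or vector valued functions, and $H^k_c(D)$ is its subspace of compactly supported functions. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $D,f,s,\alpha$, an upper bound for $\|\tilde p_0\|_{H^s}$, and the exponent and constants in \eqref{eq:times}.

\section{Theoretical background}\label{sec:background}

\paragraph{The reflected forward process}
Let $D\subset\R^d$ be open, bounded and convex with smooth boundary, and let $f\in C^\infty(\overline D)$ satisfy $f\ge f_{\min}>0$. The forward process solves
\begin{equation}\label{eq:forward}
\mathrm dX_t=\nabla f(X_t)\dd t+\sqrt{2f(X_t)}\dd\mathbf W_t+\nu(X_t)\dd\ell_t,
\end{equation}
where $\mathbf W$ is a Brownian motion, $\nu$ is $f$ times the inward unit normal and $\ell$ is the local time at $\partial D$. Solutions exist and are unique \cite{tanaka79}. The generator is $\mathcal A=\nabla\cdot f\nabla$ with Neumann boundary condition. The operator $-\mathcal A$ has an orthonormal eigenbasis $(e_j)_{j\ge0}$ of $L^2(D)$, with $e_0=|D|^{-1/2}$ and eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. The transition density $q_t(x,y)=\sum_j\e^{-t\lambda_j}e_j(x)e_j(y)$ is symmetric, smooth and strictly positive on $(0,\infty)\times\overline D{}^2$, and it solves $\partial_tq=\mathcal A_yq$ with Neumann boundary condition; see \cite{ito92} and \cite[Section~3]{nickl24}. In particular, the uniform law on $D$ is invariant. For $X_0\sim p_0$, the density of $X_t$ and the score are
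\[
p_t=\sum_{j\ge0}\e^{-t\lambda_j}a_je_j,\quad a_j=\langle p_0,e_j\rangle_{L^2},\qquad\qquad\sco^\circ(x,t)=\nabla\log p_t(x).
\]

\paragraph{Sobolev spaces}
We use three standard facts.
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} For $k\in\N$, we have $\|\phi\|_{H^k}^2\lesssim\sum_j(1+\lambda_j)^k|\langle\phi,e_j\rangle_{L^2}|^2$ whenever $\phi\in L^2$ and the sum is finite. The reverse inequality holds for $\phi\in H^k_c(D)$. These are elliptic regularity and integration by parts, respectively; see \cite[Proposition~2]{nickl24}.
\item\label{F2} As $s>d/2$, the space $H^s(D)$ embeds in $C(\overline D)$ and is a Banach algebra, once its norm is multiplied by a constant. It has a bounded extension operator into $H^s(\R^d)$ \cite[Chapters~4 and~5]{adams03}. If $u\in H^s(D)$ is real and $u\ge\alpha$, then $\|1/u\|_{H^s}$ is bounded in terms of $\alpha$ and $\|u\|_{H^s}$, by Moser's composition estimate \cite[Chapter~13, Proposition~3.9]{taylor11}.
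\item\label{F3} If $Q$ is a cube of side $h$ and $\Pi_Q$ is the $L^2(Q)$-orthogonal projection onto polynomials of degree less than $s$, then $\|g-\Pi_Qg\|_{L^2(Q)}\lesssim h^s\|g\|_{H^s(Q)}$. This is the Bramble--Hilbert lemma \cite[Lemma~4.3.8]{brenner08}.
\end{enumerate}
By \ref{H0} and \ref{F1},
\begin{equation}\label{eq:coeff}
\sum_{j\ge0}(1+\lambda_j)^sa_j^2\lesssim1.
\end{equation}
Moreover, $p_t(x)=\int_Dq_t(x,y)p_0(y)\dd y$ is an average of $p_0$, so $\alpha\le p_t\le\|p_0\|_D\lesssim1$.

\begin{lemma}\label{lem:basic}
The series $p_z=\sum_j\e^{-z\lambda_j}a_je_j$ defines a holomorphic function from $\{\re z>0\}$ to $H^{s+1}$, and
\[
\|p_z\|_{H^s}\lesssim1,\qquad\|\nabla p_z\|_{H^s}\lesssim(\re z)^{-1/2}.
\]
In particular, there is a constant $C_1$ with $\|\sco^\circ(\cdot,t)\|_D\le C_1t^{-1/2}$ for all $t>0$.
\end{lemma}
\begin{proof}
For $j\ge1$ we have $(1+\lambda_j)\e^{-2\lambda_j\re z}\le(1+\lambda_1^{-1})/\re z$. By \ref{F1} and \eqref{eq:coeff}, the series therefore converges locally uniformly in $H^{s+1}$, and $\|p_z-a_0e_0\|_{H^{s+1}}^2\lesssim1/\re z$. As $e_0$ is constant, this bounds the gradient. The bound for $\|p_z\|_{H^s}$ follows in the same way from $|\e^{-z\lambda_j}|\le1$. For the last claim, use $p_t\ge\alpha$ and the Sobolev embedding.
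\end{proof}

\paragraph{Neural network classes}
Let $\sigma(u)=u\vee0$ act coordinatewise, and put $\sigma_b(u)=\sigma(u-b)$. The class $\Phi(L,W,S,B)$ consists of the maps
\[
A_L\sigma_{b_L}A_{L-1}\cdots A_1\sigma_{b_1}A_0\colon\R^{d+1}\to\R^d
\]
with $L$ hidden layers and width vector $W\in\N^{L+2}$, in which at most $S$ of the parameters (the entries of the $A_l$ and $b_l$) are non-zero and all have modulus at most $B$. The identity $u=\sigma(u)-\sigma(-u)$ lets a value pass through a layer. Thus networks can be composed, run in parallel and padded to a larger depth in the usual way. We need one fact about them, due to Yarotsky \cite{yarotsky17} and stated here as in \cite[Lemma~A.2]{sh20}.
\begin{enumerate}[label=(F4),ref=(F4)]
\item\label{F4} For $m\in\N$, there is a network $\Mult_m$ of depth $m+4$ and width $6$, with parameters bounded by $1$, such that $\Mult_m(u,v)\in[0,1]$ and $|\Mult_m(u,v)-uv|\le2^{-m}$ for $u,v\in[0,1]$.
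\end{enumerate}

\section{Generative modelling with reflected diffusions}\label{sec:main}

Let $X_{0,1},\dots,X_{0,n}$ be independent with density $p_0$, and let $0<\Tl<\Tu$. The denoising score matching loss and its empirical minimiser over a class $\cS$ are
\[
L_\sco(x)=\int_{\Tl}^{\Tu}\!\!\int_D|\sco(y,t)-\nabla_y\log q_t(x,y)|^2q_t(x,y)\dd y\dd t,
\qquad
\hat\sco_n\in\argmin_{\sco\in\cS}\frac1n\sum_{i=1}^nL_\sco(X_{0,i}).
\]
Our classes are parametrised continuously by compact sets, so a measurable minimiser exists. Given a score $\sco$, the generative process starts from the uniform law on $D$ and solves
\begin{equation}\label{eq:backward}
\mathrm dY_u=\big(\nabla f(Y_u)+2f(Y_u)\sco(Y_u,\Tu-u)\big)\dd u+\sqrt{2f(Y_u)}\dd\overline{\mathbf W}_u+\nu(Y_u)\dd\overline\ell_u
\end{equation}
for $0\le u\le\Tu-\Tl$, with $Y_0$ and $\overline{\mathbf W}$ independent of the data. We write $\cev p{}^{\,\sco}_u$ for the density of $Y_u$.

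\begin{theorem}\label{thm:main}
Assume \ref{H0}, fix any $\beta\in(0,1]$, and let
\begin{equation}\label{eq:times}
\Tl\asymp n^{-\frac{2s}{\beta(2s+d)}},\qquad\Tu=\frac{s}{\lambda_1(2s+d)}\log n.
\end{equation}
There are a constant $C$ and network sizes
\begin{equation}\label{eq:sizes}
L\lesssim\log n\log\log n,\qquad\|W\|_\infty\vee S\lesssim n^{\frac d{2s+d}}(\log n)^2,\qquad B=\sqrt n,
\end{equation}
such that the empirical minimiser $\hat\sco_n$ over
\begin{equation}\label{eq:class}
\cS=\big\{\sco\in\Phi(L,W,S,B):\|\sco(\cdot,t)\|_D\le C(t^{-1/2}\vee1)\text{ for all }t\in[\Tl,\Tu]\big\}
\end{equation}
satisfies, for all large $n$,
\[
\E\Big[\TV\big(p_0,\cev p{}^{\,\hat\sco_n}_{\Tu-\Tl}\big)\Big]\lesssim n^{-\frac s{2s+d}}(\log n)^{5/2}(\log\log n)^{1/2}.
\]
\end{theorem}

This contains the main theorem of \cite{hst}. There, $\beta\in(0,1]$ is the H\"older exponent given by the Sobolev embedding, the bounds on $L$ and $\|W\|_\infty$ are the same, and the rate has $(\log n)^3$ in place of $(\log n)^{5/2}$. The other bounds there are $S\lesssim n^{d/(2s+d)}(\log n)^3$ and $B\lesssim n^{2s/(\beta(2s+d))}$, which follow from \eqref{eq:sizes} because $2s>d$.

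From now on, $n$ is so large that $\Tl\le1\le\Tu$, and $C=\sqrt{2d}\,C_1$ with $C_1$ from Lemma~\ref{lem:basic}. The explicit score matching error is denoted by
\[
\cE(\sco)=\int_{\Tl}^{\Tu}\!\!\int_D|\sco(y,t)-\sco^\circ(y,t)|^2p_t(y)\dd y\dd t.
\]

\subsection{Error decomposition}

The three terms in the next lemma account for early stopping, the uniform initialisation and the score error.

\begin{lemma}\label{lem:decomp}
For every bounded measurable $\sco$,
\[
\TV\big(p_0,\cev p{}^{\,\sco}_{\Tu-\Tl}\big)^2\lesssim\Tl+\e^{-2\lambda_1\Tu}+\cE(\sco).
\]
\end{lemma}
\begin{proof}
Let $Y$ solve \eqref{eq:backward} under $\PP$, and put $T=\Tu-\Tl$. In the time integrals below, $f$ is evaluated at $Y_v$ and vector fields at $(Y_v,\Tu-v)$. For a bounded vector field $g$, set
\[
\mathbf B_u=\overline{\mathbf W}_u+\int_0^u\sqrt{2f}\,\sco\dd v,
\qquad
Z^g_u=\exp\Big(\int_0^u\sqrt{2f}\,g\cdot\mathrm d\mathbf B_v-\int_0^uf|g|^2\dd v\Big).
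\]
By Girsanov's theorem, $\mathbf B$ is a Brownian motion under the probability measure $\PP_0$ given by $\mathrm d\PP=Z^\sco_T\dd\PP_0$. Under $\PP_0$, the process $Y$ solves \eqref{eq:forward} with uniform initial law, so every $Y_u$ is uniform.

We have $(\mathcal A-\partial_t)\log p_t=-f|\sco^\circ|^2$. Apply It\^o's formula to $\log p_{\Tu-u}(Y_u)$. The local time term vanishes by the Neumann condition, and we obtain
\[
|D|\,p_{\Tu-u}(Y_u)=|D|\,p_{\Tu}(Y_0)\,Z^{\sco^\circ}_u.
\]
This is a $\PP_0$-martingale of mean one. Let $\QQ$ have its terminal value as density with respect to $\PP_0$. Under $\QQ$, the variable $Y_u$ has density $p_{\Tu-u}$, and $\mathbf B-\int_0^\cdot\sqrt{2f}\,\sco^\circ\dd v$ is a Brownian motion. Consequently,
\begin{align*}
\KL(\QQ\,\|\,\PP)
&=\E_\QQ\log\big(|D|p_{\Tu}(Y_0)\big)+\E_\QQ\log\big(Z_T^{\sco^\circ}/Z^\sco_T\big)\\
&=\int_Dp_{\Tu}\log(|D|p_{\Tu})\dd y+\E_\QQ\int_0^Tf|\sco-\sco^\circ|^2\dd v.
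\end{align*}
The second term is at most $\|f\|_D\,\cE(\sco)$. Since $\log x\le x-1$, the first is at most
\[
|D|\,\|p_{\Tu}\|_{L^2}^2-1=|D|\sum_{j\ge1}\e^{-2\lambda_j\Tu}a_j^2\lesssim\e^{-2\lambda_1\Tu}.
\]
The densities of $Y_T$ under $\QQ$ and $\PP$ are $p_{\Tl}$ and $\cev p{}^{\,\sco}_T$, so Pinsker's inequality gives $\TV(p_{\Tl},\cev p{}^{\,\sco}_T)^2\lesssim\e^{-2\lambda_1\Tu}+\cE(\sco)$. Finally, $(1-\e^{-x})^2\le x$ for $x\ge0$ and \eqref{eq:coeff} yield
\[
\TV(p_0,p_{\Tl})^2\lesssim\|p_0-p_{\Tl}\|_{L^2}^2\le\Tl\sum_j\lambda_ja_j^2\lesssim\Tl.\qedhere
\]
\end{proof}

\subsection{Score matching error}

In this subsection, $\cS$ is any class of the form \eqref{eq:class} with $B\ge1$ and with $L$, $\|W\|_\infty$ and $B$ bounded by fixed powers of $n$. For $x\in D$, let $\|\cdot\|_x$ and $\langle\cdot,\cdot\rangle_x$ be the norm and inner product of $L^2(q_t(x,y)\dd y\dd t)$ on $D\times[\Tl,\Tu]$. With $\gamma_x(y,t)=\nabla_y\log q_t(x,y)$, the loss is the squared distance $L_\sco(x)=\|\sco-\gamma_x\|_x^2$.

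\begin{lemma}\label{lem:loss}
There is $\Lambda\asymp\log n$ such that $L_\sco(x)\le\Lambda$ for all $x\in D$ and $\sco\in\cS\cup\{\sco^\circ\}$.
\end{lemma}
\begin{proof}
The growth bound in \eqref{eq:class}, which $\sco^\circ$ also satisfies, gives $\|\sco\|_x^2\lesssim\log(1/\Tl)+\Tu\lesssim\log n$. To bound $\|\gamma_x\|_x$, write $q_t=q_t(x,\cdot)$ and $H(t)=\int_Dq_t\log q_t\dd y$. Integration by parts gives $H'(t)=-\int_Df|\nabla\log q_t|^2q_t\dd y$, and Jensen's inequality gives $-\log|D|\le H(t)\le\log\|q_t\|_{L^2}^2$. Hence
\[
f_{\min}\|\gamma_x\|_x^2\le H(\Tl)-H(\Tu)\le\log\big(|D|\,\|q_{\Tl}\|_{L^2}^2\big).
\]
For $t\le1$ and $\phi\in L^2$, \ref{F2} and \ref{F1} show that
\[
|\langle q_t,\phi\rangle_{L^2}|=|\e^{t\mathcal A}\phi(x)|\lesssim\|\e^{t\mathcal A}\phi\|_{H^s}\lesssim t^{-s/2}\|\phi\|_{L^2}.
\]
Thus $\|q_{\Tl}\|_{L^2}\lesssim\Tl^{-s/2}$, and $\|\gamma_x\|_x^2\lesssim\log n$.
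\end{proof}

Next we recall the usual parameter count, cf.\ \cite[Lemma~5]{sh20}.

\begin{lemma}\label{lem:net}
The class $\cS$ contains a $1/n$-net $\mathcal N$ for the supremum norm on $D\times[\Tl,\Tu]$ with $\log\#\mathcal N\lesssim SL\log n$.
\end{lemma}
\begin{proof}
Let $V=B(\|W\|_\infty+1)$, and let $r\asymp\log n$ with $r\ge1$ bound the input coordinates. In the maximum norm, each layer is $V$-Lipschitz and the values after $l$ layers are at most $rV^l$. Changing the layers one at a time, we see that moving all parameters by at most $\varepsilon$ within $[-B,B]$ moves the output by at most $\varepsilon\sqrt d\,(L+1)rV^{L+1}$. Choose $\varepsilon$ so that this equals $1/n$. There are at most $(L+1)V^2$ parameters, of which at most $S$ are non-zero. The admissible parameter vectors are therefore covered by $\big((L+1)V^2\lceil2B/\varepsilon\rceil\big)^S$ sets of diameter at most $\varepsilon$ in the maximum norm. Pick one member of $\cS$ from each set that contains one.
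\end{proof}

\begin{proposition}\label{prop:oracle}
For every $\varphi\in\cS$,
\[
\E[\cE(\hat\sco_n)]\lesssim\cE(\varphi)+\frac{SL(\log n)^2}{n}.
\]
\end{proposition}
\begin{proof}
For $\sco,\sco'\in\cS\cup\{\sco^\circ\}$, the triangle inequality and Lemma~\ref{lem:loss} give
\begin{equation}\label{eq:lip}
|L_\sco(x)-L_{\sco'}(x)|\le2\sqrt\Lambda\,\|\sco-\sco'\|_x.
\end{equation}
Consider the excess loss
\[
U_\sco(x)=L_\sco(x)-L_{\sco^\circ}(x)=\|\sco-\sco^\circ\|_x^2+2\langle\sco-\sco^\circ,\sco^\circ-\gamma_x\rangle_x.
\]
When we integrate against $p_0(x)\dd x$, the first term gives $\cE(\sco)$. The second gives zero, as in \cite{vincent11}, because $\int_D\gamma_x(y,t)q_t(x,y)p_0(x)\dd x=\nabla p_t(y)=\sco^\circ(y,t)p_t(y)$. Together with \eqref{eq:lip}, this shows that for $X_0\sim p_0$,
\[
\E[U_\sco(X_0)]=\cE(\sco),\qquad\E[U_\sco(X_0)^2]\le4\Lambda\,\cE(\sco),\qquad|U_\sco|\le\Lambda.
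\]
Let $\eta=1/(8\Lambda)$. Since $\e^v\le1+v+v^2$ for $|v|\le1$, we obtain
\[
\E\big[\e^{-\eta U_\sco(X_0)}\big]\le1-\eta\,\cE(\sco)+4\Lambda\eta^2\cE(\sco)\le\e^{-\eta\,\cE(\sco)/2}.
\]
Put $\overline U_\sco=n^{-1}\sum_iU_\sco(X_{0,i})$ and $\Delta_\sco=\cE(\sco)/2-\overline U_\sco$. By independence, $\E[\e^{n\eta\Delta_\sco}]\le1$. Jensen's inequality then gives $\E[\max_{\sco\in\mathcal N}\Delta_\sco]\le(n\eta)^{-1}\log\#\mathcal N$ for the net of Lemma~\ref{lem:net}. By \eqref{eq:lip}, passing to the nearest point of the net changes $\Delta_\sco$ by at most $3(\Lambda\Tu)^{1/2}/n$. As $\overline U_{\hat\sco_n}\le\overline U_\varphi$, we conclude that
\[
\tfrac12\E[\cE(\hat\sco_n)]=\E[\overline U_{\hat\sco_n}]+\E[\Delta_{\hat\sco_n}]\le\cE(\varphi)+\frac{8\Lambda\log\#\mathcal N+3(\Lambda\Tu)^{1/2}}{n}.\qedhere
\]
\end{proof}

\subsection{Bounding the approximation error}

\begin{theorem}\label{thm:approx}
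There are sizes as in \eqref{eq:sizes} for which the class \eqref{eq:class} contains a network $\varphi$ with
\[
\cE(\varphi)\lesssim n^{-\frac{2s}{2s+d}}\log n.
\]
\end{theorem}

We expand the score in a power series, pass to a piecewise polynomial, and turn the latter into a network.

\paragraph{Step 1: A power series for the score}

\begin{lemma}\label{lem:series}
There is a constant $\theta\in(0,1/4]$ such that, for every $t>0$, there are $G_{t,k}\in H^s(D;\R^d)$ with
\[
\sco^\circ(\cdot,t+\theta t\tau)=\sum_{k\ge0}\tau^kG_{t,k}\quad(0\le\tau\le1),
\qquad
\|G_{t,k}\|_{H^s}\lesssim2^{-k}t^{-1/2}.
\]
\end{lemma}
\begin{proof}
All norms in this proof are those of the Banach algebra $H^s$. Lemma~\ref{lem:basic} and Cauchy's estimate give $\|\partial_zp_z\|\lesssim1/\re z$. Hence $\|p_z-p_t\|\lesssim\theta$ on the disc $|z-t|<2\theta t$. Since $p_t\ge\alpha$, we have $\|1/p_t\|\lesssim1$ by \ref{F2}. We can thus fix $\theta$, independently of $t$, so that $w_z=1-p_z/p_t$ has norm at most $1/2$ on this disc. There,
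\[
F(z)=\frac{\nabla p_z}{p_z}=\frac{\nabla p_z}{p_t}\sum_{m\ge0}w_z^m
\]
is holomorphic with values in $H^s$, and $\|F(z)\|\lesssim t^{-1/2}$ by Lemma~\ref{lem:basic}. For real $z$, it equals $\sco^\circ(\cdot,z)$. Take $G_{t,k}=(\theta t)^kF^{(k)}(t)/k!$ and apply Cauchy's estimates on the disc.
\end{proof}

\paragraph{Step 2: A piecewise polynomial}
Let $N=n^{d/(2s+d)}$. Fix a cube $\Omega\supset D$ and divide it into $\lceil N^{1/d}\rceil^d\asymp N$ congruent closed cubes $Q$, of side $h\asymp n^{-1/(2s+d)}$. Put
\[
t_j=(1+\theta)^j\,\Tl,\qquad I_j=[t_j,t_{j+1}],\qquad\tau_j(t)=\frac{t-t_j}{\theta t_j}\qquad(0\le j<M),
\]
where $M\asymp\log n$ is the least integer with $t_M\ge\Tu$. Extend each $G_{t_j,k}$ to $\R^d$ by \ref{F2}, and let $K=\lceil\log_2n\rceil$. To each of the $O(NM)$ boxes $R=Q\times I_j$ we assign the $\R^d$-valued polynomial
\[
P_R(x,t)=\sum_{k<K}\tau_j(t)^k\,(\Pi_QG_{t_j,k})(x).
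\]
Let $P$ equal $P_R$ on the interior of $R$. For $t$ in the interior of $I_j$, Lemma~\ref{lem:series} and \ref{F3}, whose square we sum over $Q$, give
\[
\|P(\cdot,t)-\sco^\circ(\cdot,t)\|_{L^2(D)}\lesssim\sum_{k<K}h^s\|G_{t_j,k}\|_{H^s}+\sum_{k\ge K}\|G_{t_j,k}\|_{L^2}\lesssim h^st_j^{-1/2}.
\]
Since $I_j$ has length $\theta t_j$, it follows that
\begin{equation}\label{eq:poly}
\int_{\Tl}^{\Tu}\!\!\int_D|P-\sco^\circ|^2\dd x\dd t\lesssim Mh^{2s}.
\end{equation}

Let $\xi$ map $\Omega$ onto $[0,1]^d$ by a translation and a dilation. Then $P_R$ is a linear combination of the $O(K)$ monomials
\begin{equation}\label{eq:monomials}
\xi(x)^a\,\tau_j(t)^k,\qquad a\in\N_0^d,\quad a_1+\dots+a_d<s,\quad k<K,
\end{equation}
which do not depend on $Q$. Its coefficients are bounded by a fixed power of $n$. Indeed, $\Pi_QG_{t_j,k}$ has $L^2(Q)$-norm $O(\Tl^{-1/2})$. By equivalence of norms on polynomials of degree less than $s$, its coefficients in the coordinates that map $Q$ onto the unit cube are $O(h^{-d/2}\Tl^{-1/2})$. Changing to the coordinates $\xi$ costs a factor $O(h^{-s})$.

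\paragraph{Step 3: The network}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
\emph{Construction.} On $\Omega\times I_j$, each monomial \eqref{eq:monomials} is a product of at most $s+K$ affine functions with values in $[0,1]$. Pad it with ones to $2^{\lceil\log_2(s+K)\rceil}$ factors and multiply these in a binary tree of copies of $\Mult_m$. Errors at most add when numbers in $[0,1]$ are multiplied, so the total error is $O(K2^{-m})$. Let $\tilde P_R$ be $P_R$ with the monomials replaced by these approximations. By the coefficient bound, some $m\asymp\log n$ ensures that $|\tilde P_R-P_R|\le1/n$ on $R$, for all $R$. The values of $\tilde P_R$ outside $R$ will not matter.

Let $y_1,\dots,y_{d+1}$ be the affine coordinates that map $R$ onto $[0,1]^{d+1}$, and put
\[
g_R=\sigma\Big(1-\sum_{i=1}^{d+1}\big[\sigma(1-ny_i)+\sigma\big(1-n(1-y_i)\big)\big]\Big).
\]
This function takes values in $[0,1]$ and vanishes outside the interior of $R$. It equals $1$ on the \emph{core} of $R$, where $1/n\le y_i\le1-1/n$ for all $i$. For $c\ge0$, the projection of $u\in\R$ onto $[-c,c]$ is
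\[
\clip(u,c)=\sigma(u+c)-\sigma(u-c)-\sigma(c).
\]
Applying it coordinatewise, we define
\begin{equation}\label{eq:network}
\varphi=\sum_{R=Q\times I_j}\clip\big(\tilde P_R,\;C_1t_j^{-1/2}g_R\big).
\end{equation}

\emph{Error.} Since $\clip(u,0)=0$, only the summand of $R=Q\times I_j$ can be non-zero on $R$. There we have $t\le2t_j$, so
\[
|\varphi(x,t)|\le\sqrt d\,C_1t_j^{-1/2}\le Ct^{-1/2},
\]
which is the growth bound in \eqref{eq:class}. On the core of $R$, the vector $\varphi$ is the projection of $\tilde P_R$ onto a cube that contains $\sco^\circ$, by Lemma~\ref{lem:basic}. Hence
\[
|\varphi-\sco^\circ|\le|\tilde P_R-\sco^\circ|\le|P-\sco^\circ|+1/n
\]
on the core. The rest of $R$ has volume $O(h^dt_j/n)$, and $|\varphi-\sco^\circ|^2\lesssim1/t_j$ on it. Using $p_t\lesssim1$ and \eqref{eq:poly}, we obtain
\[
\cE(\varphi)\lesssim Mh^{2s}+\frac{\Tu}{n^2}+\frac Mn\lesssim n^{-\frac{2s}{2s+d}}\log n.
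\]

\emph{Size.} The $O(MK)$ monomials are computed once, in parallel, while the input is carried alongside. This takes depth $O(m\log K)=O(\log n\log\log n)$ and $O(MK\cdot Km)=O((\log n)^4)$ non-zero parameters. A bounded number of further layers computes \eqref{eq:network}, with $O(K)$ non-zero parameters for each box. The total is $O(NMK)=O(N(\log n)^2)$. Neurons without a non-zero incoming parameter can be deleted, so the same bound holds for the number of neurons.

The entries of the output matrix are $0$ or $\pm1$, and all other parameters are bounded by $n^\kappa$ for a fixed integer $\kappa$. Divide the parameters of each hidden layer by $n^\kappa$, and insert after it $2\kappa$ layers that multiply every neuron by $\sqrt n$. As $\sigma$ is positively homogeneous, the function is unchanged. All parameters are now bounded by $\sqrt n$, and depth and sparsity have grown by a constant factor. After padding, $\varphi$ belongs to $\Phi(L,W,S,\sqrt n)$ with $W=(d+1,S,\dots,S,d)$ and with $L$ and $S$ as in \eqref{eq:sizes}.
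\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the class $\cS$ and the network $\varphi$ from Theorem~\ref{thm:approx}. Proposition~\ref{prop:oracle} gives
\[
\E[\cE(\hat\sco_n)]\lesssim n^{-\frac{2s}{2s+d}}\log n+\frac{SL(\log n)^2}n\lesssim n^{-\frac{2s}{2s+d}}(\log n)^5\log\log n.
\]
By \eqref{eq:times} and $\beta\le1$, we have $\Tl+\e^{-2\lambda_1\Tu}\lesssim n^{-2s/(2s+d)}$. Apply Lemma~\ref{lem:decomp} conditionally on the data, take expectations, and use Jensen's inequality for the square root.
\end{proof}

\section{Discussion}\label{sec:discussion}

The class $\cS$ depends on $p_0$ only through $s$, $\alpha$ and a bound for $\|\tilde p_0\|_{H^s}$, and the rate is uniform over the corresponding set of densities. The class may also be enlarged. If $L$, $W$, $S$ and $B$ are increased within the limits allowed in \cite{hst}, then it still contains $\varphi$, and Proposition~\ref{prop:oracle} with $S\lesssim n^{d/(2s+d)}(\log n)^3$ returns the factor $(\log n)^3(\log\log n)^{1/2}$ obtained there. We have not tried to optimise the logarithms.

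Assumption \ref{H0} is used only through the lower bound $p_0\ge\alpha$ and the coefficient bound \eqref{eq:coeff} with $s>d/2$. Thus $p_0$ need not be constant near $\partial D$, as long as it lies in the domain of $(1-\mathcal A)^{s/2}$. The lower bound and the condition $s>d/2$ are essential to our argument, since they make $p_t$ an invertible element of a Banach algebra, with bounds that are uniform in $t$. Densities that vanish or have less smoothness would need another idea. As in \cite{hst}, the empirical loss is minimised exactly and \eqref{eq:backward} is solved without discretisation error.

\end{document}
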